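# A short proof of the classification of the planar cubic Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Georgakopoulos's classification of the planar cubic Cayley graphs. After each vertex is replaced by a hyperbolic hexagon, the defining relations can be read off disjoint arcs in a single hexagon. The argument shows that the original list omits an infinite family of two-ended graphs and needs a few changes of parameter range. We prove the corrected theorem in full.

## 1 Introduction

### 1.1 Overview

The finite planar Cayley graphs go back to Maschke, and the one-ended ones belong to the classical theory of discontinuous groups of the plane. Those with more ends are much less rigid. Georgakopoulos [7] classified all planar Cayley graphs of degree three, arriving at 37 families of presentations. His proof occupies a memoir of 82 pages and relies on a second paper [8] for the graphs of connectivity 2.

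We give a short proof that uses no result of either paper. The statement in [7] is not quite correct as it stands, and Section 1.2 lists the changes we have made to its table.

**Theorem 1.1.** *Every planar cubic Cayley graph has exactly one of the presentations in Table 1. Conversely, every presentation in Table 1 defines a planar cubic Cayley graph, with connectivity $\kappa$ and ends as indicated there.*

Presentations are always on the given generators. We identify two of them if they differ only by renaming $b,c,d$ and by conjugating or inverting relators.

**Table 1.** The numbering is that of [7]. The generators are $a,b$ or $b,c,d$, and the relators $b^2,c^2,d^2$ are not shown. Parameters are integers $\ge2$ unless stated otherwise. In (32)–(34), $W$ is the word $W_{p,q}(bc,dc)$ of Section 2.1, with $p\ge q\ge1$ coprime.

| No. | Relators | Range |
|---|---|---|
| | **$\kappa=1$** | |
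| 1 | $a^n$ | $3\le n\le\infty$ |
| 2 | $(bc)^n$ | $2\le n\le\infty$ |
| | **$\kappa=2$** | |
| 3 | $(ab)^n$ | |
| 4 | $(aba^{-1}b)^n$ | $n\ge1$ |
| 5 | $a^4,\ (a^2b)^n$ | |
| 6 | $(bc)^2,\ (bcd)^m$ | |
| 7 | $(bc)^{2n},\ (cbcd)^m$ | |
| 8 | $(bc)^n,\ (bd)^m$ | |
| 9 | $(b(cb)^nd)^m$ | |
| 10 | $(bcbd)^m$ | $m\ge1$ |
| | **$\kappa=3$, at most one end** | |
| 12 | $a^n,\ (ab)^m$ | $n\ge3$ |
| 13 | $a^n,\ (aba^{-1}b)^m$ | $n\ge3,\ m\ge1$ |
| 14 | $(a^2b)^m$ | $m\ge1$ |
| 15 | $(a^2ba^{-2}b)^m$ | $m\ge1$ |
| 16 | $(bcd)^n$ | $n\ge1$ |
| 17 | $(cbcdbd)^n$ | $n\ge1$ |
| 18 | $(bc)^n,\ (bdcd)^m$ | $m\ge1$ |
| 19 | $(bc)^n,\ (cd)^m,\ (db)^p$ | |
| | **$\kappa=3$, more than one end** | |
| 20 | $(a^2b)^m,\ a^{2n}$ | $n\ge3$ |
| 21 | $(a^2ba^{-2}b)^m,\ a^{2n}$ | $n\ge3,\ m\ge1$ |
| 22 | $a^2ba^{-2}b,\ (baba^{-1})^n$ | |
| 23 | $(a^2ba^{-2}b)^m,\ (baba^{-1})^n$ | |
| 24 | $(a^2b)^2,\ (ab)^{2m}$ | |
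| 25 | $(a^2b)^n,\ (ab)^{2m}$ | $n\ge3$ |
| 26 | $(bcd)^m,\ (bc)^n$ | $n\ge3$ |
| 27 | $(bcdcbd)^m,\ (bc)^n$ | $n\ge3,\ m\ge1$ |
| 28 | $(cd)^m,\ (dbcb)^p,\ (bc)^{2n}$ | |
| 29 | $(bcbdcd)^m,\ (bc)^{2n}$ | $m\ge1$ |
| 30 | $(bcbdcd)^p,\ (dc)^{2n},\ (bc)^{2m}$ | |
| 31 | $(bcbdcd)^p,\ (dbcb)^{2n},\ (bc)^{2m}$ | |
| 32 | $(bcd)^2,\ W^n$ | $n\ge1,\ (p,q,n)\ne(1,1,1)$ |
| 33 | $(bcd)^k,\ W^n$ | $k\ge3$ |
| 34 | $W^n$ | $q\ge2$ |
| 35 | $(bdbcdc)^k,\ (c(bc)^nd)^{2m}$ | $n,m\ge1,\ n+m\ge3$ |
| 36 | $(bdbcdc)^k,\ (c(bc)^{n-1}d)^{2m},\ (c(bc)^nd)^{2r}$ | |
| 37 | $(c(bc)^{n-1}d)^{2m},\ (c(bc)^nd)^{2r}$ | |

### 1.2 Some examples and the corrections

We compare Table 1 with the arXiv version of [7]. There, entries (33) and (34) involve an unspecified *non-crossing pattern*. We show in Section 6.3 that these patterns are exactly the words $W^n$ with $n\ge1$. Apart from this, the tables differ in four ways.

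1. **A missing family.** The relator $(bcd)^2$ alone defines the honeycomb, whose translation lattice has basis $bc,dc$. Adding $W^n$ rolls it into a cylinder along the vector $n(p,q)$, and the result is planar. Entry (32) of [7] allows only $p=q=1$. The reason is the assertion in [7, §9.2.1] that, when the faces are hexagons, a shortest dividing cycle has equally many $b$- and $d$-edges. This fails for the other cylinders.
2. **The exponent $n=1$ in (33) and (34).** By Lemma 6.2, the relation $W=1$ makes $bcd$ conjugate to a generator. For odd $k$, entry (33) then kills that generator. In the other cases we get the group with relators $(bcd)^2,W$, which is in (32) or (10). We therefore require $n\ge2$.
3. **Repetitions.** We remove $n=1$ from (9), as it repeats (10). We remove $n=2$ from (26) and (27), as these repeat (6).
4. **Parallel edges.** We remove entry (11), the value $n=2$ in (1), and the value $n=1$ in (2). In these graphs a vertex has fewer than three neighbours.

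By the uniqueness in Theorem 1.1, the graphs (32) with $n\ge2$ and $p>q$ occur nowhere in the original table. The smallest has relators $(bcd)^2$ and $(bcbcdc)^2$. Such quotients of the honeycomb are familiar in other contexts [1, 15].

### 1.3 Earlier work

Maskit's planarity theorem [13] describes the planar regular covers of a surface in terms of disjoint simple loops; see Bowditch [2] for a modern account. Dunwoody [5] applied it to planar Cayley graphs, and Georgakopoulos [9] developed the connection with Kleinian groups. Hamann [11] and Georgakopoulos and Hamann [10] obtained combinatorial counterparts, which lead to an effective enumeration in all degrees. Miraftab and Stavropoulos [14] reproved and extended the result of [8] using tree-decompositions.

Our Lemma 5.1 is a form of Maskit's theorem, and we prove it by the standard exchange argument for shortest curves (cf. [6]). Lemma 4.1 is the cubic case of the uniqueness of embeddings, due to Whitney and Imrich. Counting normal arcs is a classical device, as is the coding of simple curves by Christoffel words [17]. What we add is the observation that, in degree three, these tools reduce the whole classification to a calculation with three integers.

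### 1.4 Structure of the proof

Section 4 deals directly with connectivity 1 and 2, and shows that in all other cases the group preserves the embedding. In Section 5 we thicken the graph to a surface tiled by hexagons, and find defining relators along disjoint geodesics. These cut out the same arcs in every hexagon. In Section 6 we follow the arcs and obtain eleven types of presentation. In Section 7 we recognise their groups as extensions of triangle groups by amalgamation, which controls the orders of the relevant elements. Section 8 translates the eleven types into Table 1 and proves uniqueness.

## 2 Definitions

### 2.1 Cayley graphs and words

Let $F=\langle a,b\mid b^2\rangle$ and $S=\{a,a^{-1},b\}$, or let $F=\langle b,c,d\mid b^2,c^2,d^2\rangle$ and $S=\{b,c,d\}$. The Cayley graph $G$ of $\Gamma=F/N$ has an edge joining $g$ to $gs$ for all $g\in\Gamma$ and $s\in S$. This edge has *label* $s$ at $g$, and its *colour* is the corresponding generator. We call $G$ *cubic* if the elements of $S$ are distinct and non-trivial in $\Gamma$. Then $N=\pi_1(G)$.

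We write $U\sim V$ if $U$ is conjugate in $F$ to $V^{\pm1}$, and we consider relators up to $\sim$. A relator with exponent $\infty$ is omitted. For $j\in\mathbb Z$ put $u_j=c(bc)^j$. These elements are involutions and $u_{j-1}u_j=bc$. Exchanging $b$ and $c$ turns $u_j$ into $u_{-1-j}$.

For coprime $p,q\ge0$, the *Christoffel word* $W_{p,q}(X,Y)$ is defined as follows. Run once through the orbit of $0$ under $i\mapsto i+q \pmod{p+q}$ on $\{0,\dots,p+q-1\}$, writing $X$ when $i<p$ and $Y$ otherwise. Let $\mathcal W$ be the set of words, up to $\sim$, obtained from the words $W_{p,q}(bc,dc)$ by permuting $b,c,d$. Its only members that miss a letter are $bc$, $bd$ and $cd$.

### 2.2 Cuts and embeddings

An edge is *weak* if it lies in a cut of at most two edges, and *strong* otherwise. This depends only on its colour.

A plane drawing induces one of the two cyclic orders of $S$ at each vertex of degree three. We denote these orders by $\pm$ and call them *spins*, as in [7]. A *signature* is a homomorphism $\varepsilon:F\to\{\pm1\}$, written as its list of values on $(a,b)$ or $(b,c,d)$. It is *planar for $G$* if $\varepsilon(N)=1$ and every finite subgraph of $G$ has a plane drawing in which each vertex $g$ of degree three has spin $\varepsilon(g)$.

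## 3 Known facts

Besides Menger's theorem and elementary hyperbolic geometry [3, Chapter 1], we use three standard facts.

**Fact 3.1.** *A cubic graph has equal vertex- and edge-connectivity. A countable graph is planar if all its finite subgraphs are [4].*

Call a triple in $\{1,2,\dots,\infty\}$ *balanced* if, whenever one entry is 1, the other two are equal. The orders of three group elements with product 1 form a balanced triple.

**Fact 3.2** ([12, Chapter 5]). *Let $(k,l,m)$ be balanced. In the triangle group*
$$\langle r,s,t\mid r^2,s^2,t^2,(rs)^k,(rt)^l,(st)^m\rangle$$
*the generators have order 2, and $rs,rt,st$ have orders $k,l,m$. No generator lies in the subgroup generated by the other two, unless it equals one of them.*

If an entry is 1, this group is just dihedral.

**Fact 3.3** ([16]). *The factors embed in an amalgamated product $A*_HB$, and the base group embeds in an HNN extension. A product $a_1b_1\cdots a_jb_j$ with $j\ge1$, $a_i\in A\setminus H$ and $b_i\in B\setminus H$ has infinite order. A finitely generated group has more than one end if it is an HNN extension over a finite subgroup, or an amalgam $A*_HB$ with $H$ finite and $A\ne H\ne B$.*

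## 4 Graphs of connectivity 1 or 2

Throughout this section $G$ is planar and cubic.

**Lemma 4.1.** *All planar signatures of $G$ agree on the strong colours. If $G$ is 3-connected, it has exactly one planar signature.*

*Proof.* Let $s$ be strong. By Menger's theorem there are three edge-disjoint paths from $1$ to $s$, and they are internally disjoint because $G$ is cubic. They define a bijection between the labels at their two ends, and in any plane drawing this bijection reverses the cyclic order. Translating the paths, we see that the product of the spins of $g$ and $gs$ depends neither on $g$ nor on the drawing. If all colours are strong, the spin function of an embedding, normalised to be $+$ at $1$, is therefore a homomorphism. ∎

**Proposition 4.2.** *If $\kappa(G)=1$, then $G$ has presentation (1) or (2). If $\kappa(G)=2$, it has one of the presentations (3)–(10). Here $b$ is strong except in (5), $a$ is strong in (5), and $c$ is strong in (6), (7) and (9).*

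*Proof.* If $G$ has a bridge, then its colour occurs in no cycle, which gives (1) or (2). So assume that $G$ has weak edges but no bridge.

Call two edges *twins* if they lie on the same cycles. Each edge has finitely many twins. Two edges forming a cut are twins. Conversely, if every cycle through $f$ contains $e\ne f$, then $f$ is a bridge of $G-e$, so $\{e,f\}$ is a cut.

Choose a cycle $C$, distinct twins $e,e'$ on $C$, and a component $P$ of $C-e-e'$, with $P$ as short as possible. Then $P$ has an edge, since otherwise the third edge at its vertex would be a bridge. We claim that all edges of $P$ are strong. A weak edge $f$ of $P$ is not a twin of $e$, by minimality, so it lies on a cycle avoiding $e$ and $e'$. All twins of $f$ lie on this cycle and on $C$, hence on $P$. This contradicts minimality.

We now pair off the weak half-edges, invariantly under $\Gamma$, so that *partners* belong to twins and are joined by a path of strong edges.

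**Case I: there is one strong edge at each vertex,** coloured $b$ say. Then $P$ is a $b$-edge. The four edges adjacent to it form a cut, so the two other than $e,e'$ are twins as well. This pairs the weak half-edges at one end of $P$ with those at the other end. The pairing either preserves the two labels or exchanges them. Use the same rule at every $b$-edge.

**Case II: there are two strong edges at each vertex.** Let $H=\langle a\rangle$ or $H=\langle b,c\rangle$ be generated by the strong colours, and let $t$ be the weak colour. Then $t\notin H$, since a cycle cannot contain exactly one weak edge. Let $P$ run from $1$ to $z\in H$. The side $A$ of the cut $\{e,e'\}$ that does not contain $P$ is a component of $G-H$ attached only at $1$ and $z$. So $C$ meets $H$ only in $P$. The $t$-edge at $z^2$ is a twin of the one at $z$, so it lies on $C$. Hence $z^2=1$. For each $g$, pair the $t$-half-edges at $g$ and $gz$.

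In both cases, follow weak edges and the paths between partners alternately. This produces closed walks, each traversing its weak edges once, and the weak edges of each walk are twins.

These walks and the cycles of strong edges normally generate $N$. Indeed, given a cycle with a weak edge $f$, replace $f$ by the rest of its walk. The result is a product of conjugates of cycles that avoid $f$, and hence avoid all twins of $f$. These cycles have fewer weak edges than the given one, so induction applies.

In Case I we obtain (3) or (10) if the labels are exchanged, and (4) or (8) if they are preserved.

In Case II the relators are those of $H$, together with $(zt)^m$ for some $m\ge2$. We have $z\notin S$, since otherwise the argument of Case I would give a second weak colour. If $H$ is infinite, it is dihedral and we may assume $z=b(cb)^n$. This gives (9) or (10).

If $H$ is finite, it spans a cycle, whose vertices we number by $\mathbb Z_L$. Distinct translates $hA$ with $h\in H$ are disjoint, so this cycle together with the chords $\{h,hz\}$ is planar. Hence the chords split into two classes with no crossing inside a class.

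- If $z$ is a rotation of the cycle, all chords cross each other. So $L=4$, which gives (5) or (6).
- Otherwise we may assume that the chords join $2i$ to $2i+\ell$, with $\ell$ odd and $3\le\ell\le L/2$. If $\ell\ge5$, the chords at $0,2,4$ cross pairwise. So $\ell=3$, say $z=cbc$. Consecutive chords cross, so their number $L/2$ is even. This gives (7). ∎

## 5 Crossings of shortest curves

Let $G$ be cubic and let $\varepsilon$ be a signature with $\varepsilon(N)=1$. Let $Q$ be a regular right-angled hyperbolic hexagon. Label three alternate sides by the elements of $S$ and call them *doors*. The other three sides are *walls*.

Take a copy $Q_g$ for each $g\in\Gamma$, oriented so that its doors have cyclic order $\varepsilon(g)$. Glue door $s$ of $Q_g$ isometrically to door $s^{-1}$ of $Q_{gs}$, compatibly with the orientations. The gluing map depends only on $s$:

- If $s$ is an involution and $\varepsilon(s)=-$, it is the identity, and we call the door a *mirror*.
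- If $s$ is an involution and $\varepsilon(s)=+$, it reverses the door.
- If $s=a$, it preserves the distance from the wall between $a$ and $a^{-1}$ when $\varepsilon(a)=+$. It is the other isometry when $\varepsilon(a)=-$.

We obtain an oriented hyperbolic surface $\Sigma$ with geodesic boundary, on which $\Gamma$ acts by isometries. It is the thickening of $G$ with spins $\varepsilon$. Thus $\pi_1(\Sigma)=N$, and $\varepsilon$ is planar if and only if every compact subsurface of $\Sigma$ has genus 0.

**Lemma 5.1.** *If $\varepsilon$ is planar, then $N$ is normally generated by a $\Gamma$-invariant family of disjoint simple closed geodesics of $\Sigma$.*

*Proof.* Every non-trivial free homotopy class contains a unique closed geodesic, which is its shortest curve. The doors are at positive distance from each other, so up to $\Gamma$ there are only finitely many closed geodesics below any given length.

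Call a closed geodesic *prime* if it is not in the normal subgroup generated by the strictly shorter closed curves. By induction on length, the prime geodesics normally generate $N$. They form an invariant family. They are simple, because a curve visiting a point twice splits into two shorter ones.

Suppose that two distinct prime geodesics $C,D$ meet. They cross transversally, so by genus 0 they have two common points $p\ne q$. These points cut $C$ and $D$ into four arcs. Let $P$ be a shortest one, say $P\subset D$, and let $C_1,C_2$ be the arcs of $C$. The closed curves formed by $P$ with $C_1$ and with $C_2$ are no longer than $C$. Both have a corner at $p$, so both are homotopic to strictly shorter curves. As $C$ is homotopic to their product, it is not prime. ∎

A geodesic cannot enter and leave a hexagon by the same door. Hence finitely many orbits of this family cut out the same *arc system* in every hexagon. By this we mean a finite set of disjoint arcs in $Q$, each joining two different doors, whose endpoints are matched by the gluing maps.

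Given an arc system, follow a directed arc to its door, apply the gluing map, and continue until the first directed arc recurs. This traces a *strand*. The labels of the exit doors spell the *word* of the strand. If this word has sign $-$, we replace it by its square, since only its even powers can lie in $N$.

**Lemma 5.2.** *If $N$ is normally generated in $F$ by powers of the words of one arc system, then $\varepsilon$ is planar.*

*Proof.* Draw the system in every hexagon. The arcs join up to form disjoint lines and simple closed curves. Every closed walk given by a relator is homotopic to a multiple of one of these curves, so the curves generate $H_1(\Sigma)$. Hence the intersection form of $\Sigma$ vanishes, and $\Sigma$ contains no handle. ∎

## 6 The arcs in a hexagon

**Table 2.** Each row lists two or three words, under the exponents $k,l,m$ that they will receive. In C1 we take $m=l$. The last column is used in Section 7.

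| Row | Signature | $k$ | $l$ | $m$ | Substitution |
|---|---|---|---|---|---|
| A1 | $++$ | $ab$ | $a$ | | $x=a,\ t=b$ |
| B1 | $+-$ | $aba^{-1}b$ | $a$ | | $x=a,\ t=b$ |
| A2 | $-+$ | $a^2b$ | $a^2$ | | $x=a^2,\ t=b$ |
| A3 | $-+$ | $a^2b$ | $(ab)^2$ | | $x=(ab)^2,\ t=b$ |
| B2 | $--$ | $a^2ba^{-2}b$ | $a^2$ | | $x=a^2,\ t=b$ |
| C1 | $--$ | $a^2ba^{-2}b$ | $aba^{-1}b$ | the same | $r=aba^{-1},\ s=a^{-1}ba,\ t=b$ |
| A4 | $+++$ | $bcd$ | $W$ | | $x=uv,\ t=w$ |
| B3 | $++-$ | $bcdcbd$ | $bc$ | | $x=bc,\ t=d$ |
| C2 | $++-$ | $bcdcbd$ | $(ud)^2$ | $(vd)^2$ | $r=udu,\ s=vdv,\ t=d$ |
| C3 | $-+-$ | $bcdc$ | $bd$ | $(cd)^2$ | $r=b,\ s=cdc,\ t=d$ |
| C4 | $---$ | $bc$ | $bd$ | $cd$ | $r=b,\ s=c,\ t=d$ |

There is one row A4 for each $W\in\mathcal W$, with $u,v,w$ supplied by Lemma 6.2. There is one row C2 for each $n\in\mathbb Z$, with $u=u_{n-1}$ and $v=u_n$. Rows may be used after any renaming of $b,c,d$.

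**Lemma 6.1.** *Fix a signature. The words of any arc system all appear in a single row with that signature. Conversely, the words of any such row all occur in a single arc system.*

Up to isotopy, a system is determined by the numbers of arcs joining the three pairs of doors. The three walls themselves form a system, and we call its words the *face words*. They are the $k$-word of each row, the $l$-word of A1, B1, C3 and C4, and the $m$-word of C4. The walls can be added to any system, so for the converse we only have to realise the other words. We go through the signatures in turn.

### 6.1 Two generators

Let $\nu$ arcs join $a$ to $a^{-1}$. These two doors have equally many endpoints, so each is joined to $b$ by the same number $\lambda$ of arcs. Number their endpoints $1,\dots,\nu+\lambda$, starting from the wall between them. The points $i\le\nu$ of the two doors are joined to each other, and the rest are joined to $b$. A strand arriving at $b$ from point $i$ of one door returns along the same arc if $b$ is a mirror. Otherwise it continues to point $i$ of the other door.

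If $\varepsilon(a)=+$, crossing $a$ fixes $i$. Strands avoiding $b$ read $a$. The others read $ab$ or $aba^{-1}b$, according to $\varepsilon(b)$. This gives A1 and B1.

If $\varepsilon(a)=-$, crossing $a$ is the involution $i\mapsto\nu+\lambda+1-i$. Its orbits are of three kinds.

- An orbit with one point $\le\nu$ and one point $>\nu$ gives $a^2b$ or $a^2ba^{-2}b$.
- An orbit with all points $\le\nu$ gives $a^2$. Such an orbit exists exactly when $\nu>\lambda$.
- An orbit with all points $>\nu$ gives $(ab)^2$ or $aba^{-1}b$. Such an orbit exists exactly when $\nu<\lambda$.

The last two kinds exclude each other. This gives A2, A3, B2 and C1.

### 6.2 Three generators

**Signature $---$.** A strand bounces back and forth along one arc. This gives C4.

**Signature $-+-$.** An arc from $b$ to $d$ gives $bd$. Let $\lambda$ arcs join $c$ to $b$ and let $\mu$ arcs join $c$ to $d$. Every other strand runs from a mirror through $c$ to a mirror, so it reads $bcdc$, $(bc)^2$ or $(cd)^2$. The second word occurs exactly when $\lambda>\mu$, and the third exactly when $\lambda<\mu$. This gives C3, possibly with $b$ and $d$ exchanged.

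**Signature $++-$.** Let $\lambda,\mu,\nu$ arcs join the pairs $bd,cd,bc$ respectively. By symmetry assume $\delta:=\mu-\lambda\ge0$. Number the points of $b$ and of $c$ from their common wall, so that the points $>\nu$ are joined to $d$. Crossing $b$ and crossing $c$ are the maps
$$\beta(i)=\nu+\lambda+1-i,\qquad\gamma(i)=\nu+\mu+1-i,\qquad\text{with }\gamma\beta(i)=i+\delta .$$
So a strand avoiding $d$ exists exactly when $\delta=0$ and $\nu>\lambda$, and it reads $bc$. Any other strand reads $UdU^{-1}d$, where $U$ is the word between two consecutive visits to the mirror.

Suppose that $U$ starts with $b$, at a point $i>\nu$. If $\beta(i)>\nu$, which requires $\nu<\lambda$, then $U=b=u_{-1}$. Otherwise $U=bc$, because $i+\delta>\nu$.

Suppose that $U$ starts with $c$, and let $j\le\mu$ be the point reached after this crossing.

- Let $j\le\lambda$. If $j>\nu$, which requires $\nu<\lambda$, then $U=u_0$. Otherwise $\beta(j)>\nu$ and $U=cb$.
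- Let $\lambda<j\le\mu$. Since $\beta(i)\le\nu$ for $i>\lambda$, the strand runs through $j,j+\delta,j+2\delta,\dots$ until it exceeds $\nu$. So $U=u_h$, where $h\ge0$ is least with $j+h\delta>\nu$.

The words $U=bc$ and $U=cb$ give the face word. If $\nu<\lambda$, the only other possibilities are $u_{-1}$ and $u_0$. If $\nu\ge\lambda$, the others all come from the last item. There $j$ ranges over $\delta$ consecutive integers, so $h$ takes at most two values, and these are consecutive. In particular, no $u_h$ occurs together with a strand avoiding $d$. This gives B3 and C2.

The pair $u_{-1},u_0$ is realised by $(\lambda,\mu,\nu)=(1,1,0)$. For $n\ge1$, the pair $u_{n-1},u_n$ is realised by $(0,2,2n-1)$. Exchanging $b$ and $c$ covers $n<0$.

**Signature $+++$.** If all three pairs of doors are joined, the arcs nearest to the walls form a strand reading $bcd$. After deleting such strands we may assume that no arc joins $b$ to $d$. Number the points of $c$ from $0$ to $\lambda+\mu-1$, with the first $\lambda$ joined to $b$ and the other $\mu$ joined to $d$.

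From $i<\lambda$, a strand crosses $b$, returns to $c$ at $\lambda-1-i$, and crosses $c$ to reach $i+\mu$. From $i\ge\lambda$, it similarly reads $dc$ and reaches $i-\lambda$. This is the rotation by $\mu$ modulo $\lambda+\mu$. Write $(\lambda,\mu)=(gp,gq)$ with $p,q$ coprime. Passing from $i$ to $\lfloor i/g\rfloor$ shows that every strand reads $W_{p,q}(bc,dc)$. This gives A4 and completes the proof of Lemma 6.1. ∎

### 6.3 The words in $\mathcal W$

Let $\Phi$ be the group of automorphisms of $F$ generated by the permutations of $b,c,d$ and the involution $\theta:(b,c,d)\mapsto(b,c,cdc)$.

**Lemma 6.2.** *The group $\Phi$ fixes $bcd$ up to $\sim$ and permutes $\mathcal W$ transitively. Hence for every $W\in\mathcal W$ some element of $\Phi$ maps $(b,c,d)$ to a triple $(u,v,w)$ with $uv\sim W$ and $uvw\sim bcd$.*

*Proof.* The first claim holds for the generators of $\Phi$. For the second we use two identities:
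$$W_{p,q}(X,Y)\sim W_{q,p}(Y,X),\qquad W_{p,q}(X,Y)=W_{p-q,q}(X,XY)\quad(p\ge q).$$
The first follows by reversing the interval $\{0,\dots,p+q-1\}$, and the second by taking the first return map to $\{0,\dots,p-1\}$. They give
$$\theta\,W_{p,q}(bc,dc)=W_{p,q}(bc,cd)\sim\begin{cases}W_{p-q,q}(cb,db)&\text{if }p\ge q,\\ W_{q-p,p}(cd,bd)&\text{if }q\ge p.\end{cases}$$
So $\theta$ maps the members of $\mathcal W$ in which every second letter is $c$ onto those in which every second letter is $b$, or every second letter is $d$. Being an involution, it preserves $\mathcal W$. It shortens $W_{p,q}(bc,dc)$ whenever $p,q\ge1$, so every orbit contains $bc$. ∎

We can now identify the non-crossing patterns of [7, §9.2.1]; this is needed only to compare the two tables. We understand such a pattern to be a cyclically reduced word that involves all three letters, is not a power of $bcd$ up to $\sim$, and whose periodic double rays do not cross in the plane cubic tree with all spins equal.

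For $\Gamma=F$, the surface $\Sigma$ is a convex subset of the hyperbolic plane. Two double rays cross exactly when their ends interleave, that is, when the geodesics following them cross. So the non-crossing patterns are the powers of words of arc systems, subject to the stated exclusions. By Lemma 6.1 they are, up to renaming, the words $W_{p,q}(bc,dc)^n$ with $p\ge q\ge1$ and $n\ge1$. The patterns called *regular* in [7] are those with $q=1$.

## 7 The eleven types of presentation

Raising the words of a row of Table 2 to the exponents $k,l,m\in\{1,2,\dots,\infty\}$ gives a presentation. It arises by the substitution in the last column from one of the following groups $K$, according to the letter of the row:
$$\begin{aligned}
\text{A:}&\quad\langle x,t\mid t^2,(xt)^k,x^l\rangle, &&\text{with triple }(k,l,2);\\
\text{B:}&\quad\langle x,t\mid t^2,(xtx^{-1}t)^k,x^l\rangle, &&\text{with triple }(k,l,l);\\
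\text{C:}&\quad\langle r,s,t\mid r^2,s^2,t^2,(rs)^k,(rt)^l,(st)^m\rangle, &&\text{with triple }(k,l,m).
\end{aligned}$$
Call the presentation *admissible* if its triple is balanced and none of the relators from Table 2 has length at most 2.

**Lemma 7.1.** *In the group $\Gamma$ of an admissible presentation, the words of the row have orders exactly $k,l,m$, and the Cayley graph is cubic. Moreover, the following elements have infinite order:*

1. *$ab$ in A2, and $a$ in A3, if $k\ge2$;*
2. *$a$ in C1;*
3. *every member of $\mathcal W$ other than $W$ in A4, if $k\ge2$;*
4. *$bc$ in C3, if $k\ge2$;*
5. *in C2: the element $bc$; each $u_jd$ with $j>n$, if $k,m\ge2$; and each $u_jd$ with $j<n-1$, if $k,l\ge2$.*

*Proof.* We first check that the orders are exact in $K$. For type C this is Fact 3.2. For the other types we map $K$ to a triangle group with generators $\rho,\sigma,\tau$, in which $\rho\sigma$ has order $l$ and $\sigma\tau$ has order 2.

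For type A, give $\rho\tau$ order $k$ and send $(x,t)$ to $(\rho\sigma,\sigma\tau)$. For type B, where $l\ge2$, give $\rho\tau$ order $2k$ and send $(x,t)$ to $(\rho\sigma,\tau)$. Then $xtx^{-1}t$ maps to $(\rho\tau)^2$. These maps show that the orders are exact. They also show that $t\notin\langle x\rangle$, except in type A with $k=1$.

Comparing presentations now describes $\Gamma$ as follows.

- In A1, B1 and C4, $\Gamma=K$.
- In A2, A3 and B2, $\Gamma=K*_{\langle x\rangle}\langle y\rangle$, where $y=a$ or $y=ab$ has order $2l$ and $y^2=x$.
- In A4 and B3, $\Gamma=K*_{\langle x\rangle}\langle u,v\rangle$, where $\langle u,v\rangle$ is dihedral of order $2l$. In B3 we put $(u,v)=(b,c)$.
- In C1, $\Gamma$ is the HNN extension of $K$ given by $asa^{-1}=t$ and $ata^{-1}=r$.
- In C3, $\Gamma=K*_{\langle s,t\rangle}\langle c,d\rangle$, where $\langle c,d\rangle$ is dihedral of order $4m$.
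- In C2, $\Gamma=\langle u,d\rangle*_{\langle r,t\rangle}K*_{\langle s,t\rangle}\langle v,d\rangle$, with dihedral outer factors of orders $4l$ and $4m$.

Each amalgamated subgroup has index 2 in the factor other than $K$. By Fact 3.3, $K$ embeds in $\Gamma$, so the orders are exact in $\Gamma$. Claims 1, 2 and 4 are also immediate: the elements in question are $yt$, the stable letter, and $rc$.

For claim 3, apply Lemma 6.2. Written in $u,v,w$, the given word is conjugate to a word of the shape of a member of $\mathcal W$, and it contains $w$. One letter occupies every second position in it. Hence it is conjugate to $z_1w\cdots z_jw$, where each $z_i$ is a word of odd length in $u,v$. Neither $z_i$ nor $w$ lies in $\langle x\rangle$, so Fact 3.3 applies.

For claim 5, write $\Gamma=\langle u,K\rangle*_K\langle K,v\rangle$. Then $bc=uv$ has infinite order. For $i\ge1$ we have
$$u_{n+i}d=v(uv)^id\sim(uv)^{i-1}us .$$
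If $k,m\ge2$, then $s\notin\langle r,t\rangle$. So $us$ has infinite order and $usu\notin K$. This settles $i=1$, and for $i\ge2$ the element is conjugate to the alternating product $v(uv)^{i-2}\cdot usu$. The case $j<n-1$ is symmetric.

It remains to see that the graph is cubic. The involutory generators are non-trivial, being conjugate to non-trivial elements of the factors. If there are two generators, it suffices that $a^2\ne1$. This follows from the orders just found, except in A3 with $k=1$, where $a^2=b$.

If there are three generators, we need them to be distinct. All relators have sign $+$, so generators of different signs are distinct. The product of two generators of equal sign is a word of the row, with exponent at least 2, or has infinite order by claim 3 or 5. The only exception is A4 with $k=1$, where the product is the third generator. ∎

**Theorem 7.2.** *The graph $G$ is cubic and has $\varepsilon$ as a planar signature if and only if it has an admissible presentation from a row with signature $\varepsilon$.*

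*Proof.* For the forward implication, consider the words of the strands formed by the geodesics of Lemma 5.1. By Lemma 6.1, any finitely many of them lie in one row. So there are at most three, and they all lie in one row. Each geodesic reads a power of one of them. Hence this row presents $\Gamma$ when we take the orders of its words in $\Gamma$ as exponents.

The triple then consists of the orders of three elements with product 1, so it is balanced. No relator has length at most 2, since $G$ is cubic.

The converse follows from Lemmas 7.1, 6.1 and 5.2. ∎

## 8 Proof of the main theorem

### 8.1 The forward and converse implications

Table 3 assigns to each admissible presentation an equivalent one from Table 1, which we call its *reduced form*. Besides renaming generators and omitting infinite exponents, it uses two rules.

- If one entry of the triple is 1, then either of the other two relations implies the remaining one.
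- If $x^2=1$, then $(xtx^{-1}t)^k=(xt)^{2k}$.

Row C2 needs a preliminary step. If $k=1$, then $d$ commutes with $bc$, so all the elements $(u_jd)^2$ are equal; we replace the last two relators by $(cd)^{2l}$. If $k\ge2$ and one of $l,m$ is 1, we drop the relator belonging to the other. What remains is $(bcdcbd)^k$ together with at most two *extra relators* $(u_jd)^{2e}$, with $e$ finite. By exchanging $b$ and $c$ we may assume $j\ge0$ if there is one extra relator, and $n\ge0$ if there are two.

**Table 3.** In each line, use the first condition that applies.

| Row | Reduced form |
|---|---|
| A1 | $k=\infty$: (1). $l=\infty$: (3). Otherwise (12). |
| B1 | $k=\infty$: (1). $l=\infty$: (4). Otherwise (13). |
| A2 | $k=\infty$: (1). $l=\infty$ or $k=1$: (14). $l=2$: (5). Otherwise (20). |
| A3 | $l=\infty$ or $k=1$: as A2. $k=\infty$ or $l=1$: (3). $k=2$: (24). Otherwise (25). |
| B2 | $k=\infty$: (1). $l=\infty$: (15). $l=2$: (5). Otherwise (21). |
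| C1 | $l=\infty$: as B2. $k=\infty$ or $l=1$: (4). $k=1$: (22). Otherwise (23). |
| A4, $W=bc$ | $k=\infty$: (2). $l=\infty$ or $k=1$: (16). $l=2$: (6). Otherwise (26). |
| A4, $p\ge q\ge1$ | $l=\infty$ or $k=1$: as for $W=bc$. $k=\infty$ or $p=l=1$: (10) if $p=1$, (9) if $p>q=1$, (34) if $q\ge2$. $k=2$: (32). Otherwise (33). |
| B3 | $k=\infty$: (2). $l=\infty$: (17). $l=2$: (6). Otherwise (27). |
| C2, no extra | As B3 with $l=\infty$. |
| C2, one extra | $k=\infty$: (2), (10), (9) for $j=0$, $j=1$, $j\ge2$. $e=1$ and $j\le1$: (8), (7) for $j=0$, $j=1$. $j=0$: (29). Otherwise (35). |
| C2, two extra | $k=\infty$: (8), (7), (37) for $n=0$, $n=1$, $n\ge2$. Otherwise (30), (31), (36) respectively. |
| C3 | $k=\infty$ or $m=1$: (8) if $l,m<\infty$, and (2) if not. $m=\infty$ or $k=1$: (18) if $l<\infty$, and (10) if not. $l=\infty$: (7). Otherwise (28). |
| C4 | Three finite exponents: (19). Two: (8). Otherwise (2). |

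Reading Table 3 backwards shows that every presentation of Table 1, in its stated range, is the reduced form of an admissible presentation. By Theorem 7.2 and Fact 3.1, it therefore defines a planar cubic Cayley graph. This proves the converse implication.

For the forward implication let $G$ be planar and cubic. If $\kappa(G)\le2$, apply Proposition 4.2. If $\kappa(G)=3$, apply Lemma 4.1, Theorem 7.2 and Table 3.

### 8.2 Uniqueness

**Lemma 8.1.** *Two admissible presentations of $G$ with the same signature have the same reduced form.*

*Proof.* The exponents are orders in $\Gamma$, so $k$ is the same in both, and we need only compare different rows. We use Lemma 7.1 throughout.

First compare A2 with A3, or two rows A4, or the two rows C3 obtained by exchanging $b$ and $d$. If $k=1$, the reduced forms agree. If $k\ge2$, the word that belongs to only one of the two rows has infinite order, by claim 1, 3 or 4 for the other row. So the relators agree.

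Next compare B2 with C1, or B3 with C2. By claim 2 or 5 we have $l=\infty$ in the B row, so the $k$-word alone presents $\Gamma$. This is also the admissible presentation of the C row with $l=m=\infty$, so the relators agree again.

Finally compare two rows C2. For $k=1$ the preliminary step removes the dependence on $n$. Let $k\ge2$, and let $o(j)$ be the order of $(u_jd)^2$.

- If $l,m\ge2$, then by claim 5 no $o(j)$ equals 1, and the extra relators correspond to the finite values of $o$.
- If $m=1$, say, then $l=k\ge2$, so $o(j)>1$ for $j<n$. Since $u_n$ commutes with $d$, conjugation by $u_n$ gives $o(n+i)=o(n-i)$. So the extra relator corresponds to the unique $j$ with $o(j)=1$.

In both cases the function $o$ determines the extra relators. ∎

Suppose now that $G$ has a presentation $R$ from Table 1. It is the reduced form of an admissible presentation, whose signature $\varepsilon$ is planar for $G$. If $\kappa(G)=3$, then $\varepsilon$ is unique by Lemma 4.1, and so $R$ is unique by Lemma 8.1.

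If $\kappa(G)\le2$, fix a presentation $R_0$ given by Proposition 4.2. By Lemma 4.1, $\varepsilon$ agrees on the strong colours with the signature of any row reducing to $R_0$. This forces the signs in the middle column below.

| $R_0$ | Forced signs | Rows reducing to $R_0$ |
|---|---|---|
| (1) | none | A1, B1, A2, B2 |
| (2) | none | A4, B3, C2, C3, C4 |
| (3) | $b:+$ | A1, A3 |
| (4) | $b:-$ | B1, C1 |
| (5) | $a:-$ | A2, B2 |
| (6) | $b,c:+$ | A4, B3 |
| (7) | $b:-,\ c:+$ | C3, C2 |
| (8) | $b:-$ | C4, C3, C2 |
| (9) | $b,c:+$ | A4, C2 |
| (10) | $b:+$ | A4, C2, C3 |

Since $\varepsilon(N)=1$, a word of sign $-$ has even or infinite exponent in $R_0$. Subject to this condition, Table 3 shows that the rows on the right yield $R_0$ for every choice of the remaining signs. So $R_0$ is the reduced form of an admissible presentation with signature $\varepsilon$, and Lemma 8.1 gives $R=R_0$.

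### 8.3 Connectivity and ends

In (1) and (2) one colour occurs in no cycle, so $\kappa=1$.

For (3)–(10), pair the half-edges as in the proof of Proposition 4.2. Use Case I for (3), (4), (8) and (10). Use Case II for (5), (6), (7) and (9), with $z=a^2$, $bc$, $cbc$ and $b(cb)^n$ respectively. Partners lie on distinct edges by Lemma 7.1, and the closed walk of any listed relator uses them equally often. These walks generate the cycle space, so the two edges lie on the same cycles, and $\kappa\le2$.

Uniqueness and Proposition 4.2 now give $\kappa=2$ for (3)–(10) and $\kappa=3$ for (12)–(37).

In (12)–(19), every face word has finite order and every relator is a power of a face word. Capping the boundary circles of $\Sigma$ with discs gives a simply connected surface without boundary, that is, a sphere or a plane. The group $\Gamma$ acts on it properly and cocompactly, so it has at most one end.

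In (20)–(37), the description of $\Gamma$ in the proof of Lemma 7.1 is an HNN extension over a finite subgroup, or contains an amalgamation over a finite subgroup that is proper on both sides. By Fact 3.3 there is more than one end. This completes the proof of Theorem 1.1. ∎

## 9 Outlook

The arguments of Section 5 apply in any degree $D\ge3$, with a right-angled $2D$-gon in place of the hexagon, provided the group preserves the embedding. Degree three is what makes the low-connectivity analysis and the count of arcs so short. It would be interesting to carry out both steps in degree four and obtain an explicit list there.
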